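\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newenvironment{proof}{\noindent {\bf Proof }}{\hfill $\bullet$ \vspace{0.25cm}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}
\def\eps{{\varepsilon}}
\def\U{{\mathcal U}}
\def\CC{{\mathcal C}}
\def\SS{{\mathcal S}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}

\title{Stably finite neighborhoods of the partially observed critical Ising model are conformally invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each spin of the critical Ising model on $\Z^2$ is independently replaced by $-1$ with probability $\eps$. The result is a variable neighborhood random field, and we determine exactly when its clusters agree at large scales with those of the Ising model. This happens if and only if its interaction neighborhoods remain finite after adding some positive density, however small, of independent scale invariant defects. The noise levels with this property form a nonempty interval $[0,\eps_*)$. On the whole interval the neighborhoods have a conformally invariant scaling limit described by CLE$_3$, and their diameter has tail exponent $5/96$. The proof does not assume that the noise is small.
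\end{abstract}

\section{Introduction}

In a variable neighborhood random field, the set of sites that must be read in order to predict a given spin depends on the configuration. This set is called the context. Its size and shape govern what can be inferred from a finite sample, see L\"ocherbach and Orlandi (2011). Cassandro, Galves and L\"ocherbach (2012) showed that such fields arise when a binary Markov random field is observed through a noise which replaces each spin by $-1$ with probability $\eps$. The contexts are then the regions enclosed by circuits of observed $+1$'s. They asked how these regions reflect the phase transition of the hidden field, and obtained finiteness for the Ising model at high and at low temperature when the noise is small.

At the transition itself the question becomes one of universality. Without noise, the critical interfaces converge to the conformal loop ensemble CLE$_3$, by Benoist and Hongler (2019). The noise deletes a positive fraction of every plus circuit, and no discrete holomorphic observable is known for the observed field. Nevertheless, physicists predict that diluting the critical spin clusters does not change their exponents until a threshold is reached. For this prediction, which was formulated for bond dilution, we refer to Coniglio and Klein (1980), Stella and Vanderzande (1989), Bl\"ote et al. (1992) and Fortunato (2002). The closest rigorous method is perturbative. It treats sparse defects as a small correction, using a bound on the four-arm probability. It was developed by van den Berg and Nolin (2021) for Bernoulli percolation and by Gao et al. (2024) for loop soups.

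Our aim is to describe all the noise levels at which the Ising geometry survives. The main difficulty is to exclude an intermediate phase, in which plus circuits would exist at all scales but would have a different scaling limit.

We call the contexts stably finite if they remain finite when we also hide the sites lying on a Poisson family of circles of some positive intensity. Theorem \ref{theo:one} states that in this case every macroscopic path of observed $-1$'s is closely followed by a path of true $-1$'s. Theorem \ref{theo:two} is the converse, and shows that there is a single threshold $\eps_*>0$ for both properties. Theorem \ref{theo:three} gives the scaling limit and the tail exponent of the contexts below $\eps_*$. We do not prove that $\eps_*$ equals the threshold for finiteness without any circles, see Remark \ref{rem:open}.

The proof of Theorem \ref{theo:one} goes as follows. When the intensity of the circles increases, large clusters can merge only a bounded number of times. It follows that observed minus paths stay away from the boundary of a typical context, with enough margin for this to remain true after the context is slightly deformed. A symmetric formula for the probability of two circuits then transports circuit probabilities through conformal maps close to the identity, and by iteration through all conformal maps. So observed minus paths stay away from a plus boundary of any shape, and in particular they cannot cross a true plus path.

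The symmetric formula is a lattice form of conformal restriction, see Lawler et al. (2003). Our way of integrating it in both orders was suggested by Cai and Gao (2026). The principle that stability forces symmetry is familiar for monotone dynamical systems, see Mierczy\'nski and Pol\'a\v cik (1989). The proof of Theorem \ref{theo:two} adapts the method of van den Berg and Nolin.

Section \ref{section:def} contains the definitions, the theorems and the known results that we use. Crossing estimates are collected in Section \ref{section:cross}. The three theorems are proved in Sections \ref{section:one}, \ref{section:two} and \ref{section:three}.

\section{Definitions, notation and main results}\label{section:def}

Distances are measured in the sup norm. We write $B(z,r)$ for the set of sites within distance $r$ of $z$, and $A(z;r,R)=B(z,R)\setminus B(z,r)$. Paths and clusters refer to nearest neighbors, while $*$-paths may also use diagonals. The set of sites outside $K$ having a neighbor in $K$ is denoted by $\partial K$. A crossing of an annular region is a path in that region from a neighbor of the hole to a neighbor of the exterior. The pixel of a site is the closed unit square centered at it. For a planar set $S$ we put $S_n=\Z^2\cap nS$, and $\D$ is the unit disc.

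Let $\mu$ be the Gibbs measure of the Ising model at $\beta_c=\frac12\ln(1+\sqrt2)$. Let $\mu^+_\Omega$ be the measure in a finite set $\Omega$ with all spins outside $\Omega$ equal to $+1$. The words plus and minus always refer to the Ising spins $\sigma$.

\begin{defin}
The ring of center $y$ and radius $s\geq1$ is the set of sites whose pixel meets the Euclidean circle of center $y$ and radius $s$. We equip rings with the measure $\nu=s^{-3}\,dy\,ds$.
\end{defin}

\begin{defin}
Let $\eps\in[0,1)$ and $\lambda\geq0$. Sample $\sigma$ from $\mu$. Independently, mark each site with probability $\eps$, and take a Poisson family of rings of intensity $\lambda\nu$. A site is closed if it is minus, or marked, or in a ring. Otherwise it is open. The observed field equals $+1$ at open sites and $-1$ at closed sites. We denote the joint law by $\P^\lambda$, leaving $\eps$ implicit.
\end{defin}

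For $\lambda=0$ this is the field of Cassandro et al. (2012). The rings cover a fraction $O(\lambda)$ of the sites. We write $\P^\lambda_\Omega$ for the law obtained by using $\mu^+_\Omega$ and keeping only the rings contained in $\Omega$. Its open set is stochastically decreasing in $\Omega$ and in $\lambda$.

Since rings are connected, the following {\it Markov property} holds. Explore closed clusters one after the other, and let $K$ be their union. Then $\partial K$ is open. Given what has been explored, the remaining spins follow the Ising model with $+1$ on $\partial K$, the remaining marks are independent, and the rings avoiding $K\cup\partial K$ are Poisson. The same is true if some deterministic set of sites is declared closed.

Accordingly, the {\it context} of a finite set $V$ is obtained by adding to $V$ the closed clusters adjacent to it, and then the boundary of the resulting set. All contexts are finite exactly when there is no infinite closed cluster. Put
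$$\eps_c(\lambda)=\sup\{\eps:\mbox{ all contexts are finite $\P^\lambda$-almost surely}\},\qquad\sup\emptyset=0 .$$

\begin{defin}
The contexts are stably finite at noise level $\eps$ if they are $\P^\lambda$-almost surely finite for some $\lambda>0$.
\end{defin}

\begin{defin}
A $d$-shadow of a path $\Gamma$ is a minus path which stays within distance $d$ of $\Gamma$ and whose ends are within distance $d$ of the respective ends of $\Gamma$. The noise level $\eps$ is invisible if, for every $a>0$,
$$\lim_{n\to\infty}\P^0\big(\mbox{every closed path in $B(0,n)$ has an $an$-shadow}\big)=1 .$$
\end{defin}

Minus paths are closed. So invisibility says that the observed and the hidden configuration have the same macroscopic connections, sample by sample.

\begin{theo}\label{theo:one}
If the contexts are stably finite at noise level $\eps$, then $\eps$ is invisible.
\end{theo}

\begin{theo}\label{theo:two}
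If $\eps$ is invisible, then the contexts are stably finite at noise level $\eps$. Moreover $\eps_*=\lim_{\lambda\downarrow0}\eps_c(\lambda)$ belongs to $(0,1)$, and $\eps$ is invisible if and only if $\eps<\eps_*$.
\end{theo}

Let $I\Subset O\Subset D$ be smooth Jordan domains. Benoist and Hongler (2019) prove that the interfaces under $\mu^+_{D_n}$ converge to nested CLE$_3$. Almost surely no limiting loop touches a given smooth curve without crossing it, and therefore
\begin{equation}\label{eq:cle}
\lim_{n\to\infty}\mu^+_{D_n}(O_n\setminus I_n\mbox{ has no minus crossing})=q(I,O,D),
\end{equation}
where $q$ is the probability of the corresponding CLE$_3$ event. It is positive, continuous under small deformations of $I$ and $O$, and invariant under conformal maps of $D$.

\begin{theo}\label{theo:three}
For every $\eps<\eps_*$ the following statements hold.\\
1. For all smooth Jordan domains $I\Subset O\Subset D$,
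$$\lim_{n\to\infty}\P^0_{D_n}(\mbox{the context of $I_n$ is contained in $O_n$})=q(I,O,D).$$
2. Under $\P^0$, the context of the origin has diameter larger than $n$ with probability $n^{-5/96+o(1)}$.
\end{theo}

\begin{rem}\label{rem:open}
Clearly $\eps_*\leq\eps_c(0)$. We expect equality, which by Theorem \ref{theo:two} is the continuity of $\eps_c$ at $\lambda=0$, but we do not prove it. What the theorems show is that at every noise level which is not invisible, an arbitrarily small density of rings makes the contexts infinite.
\end{rem}

Besides (\ref{eq:cle}), we use three known facts about the critical Ising model.

\smallskip\noindent
{\bf (F1)} (Chelkak et al. 2016.) Let $V$ be a compact subset of a bounded open set $U$. For large $n$, whatever the spins in $V_n$ and outside $U_n$, plus circuits separate $V_n$ from the exterior of $U_n$ with probability at least $c(V,U)>0$. The same holds for minus circuits.

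\smallskip\noindent
{\bf (F2)} (Izyurov 2015; see also Peltola and Wu 2023.) Consider lattice quadrilaterals converging in the Carath\'eodory sense, with boundary values $-,+,-,+$ on the four sides. The probability that a minus path joins the two minus sides converges to an explicit function of their extremal distance $\ell$, which is at most $Ce^{-5\pi\ell/3}$.

\smallskip\noindent
{\bf (F3)} As $R/r\to\infty$, the annulus $A(0;r,R)$ has a minus crossing with probability $(r/R)^{5/96+o(1)}$ (Schramm et al. 2009, Liu et al. 2024). As $r\to\infty$ and then $R/r\to\infty$, it is crossed by two distinct minus clusters with probability at most $(r/R)^{21/8+o(1)}$ (Wu 2018, K\"ohler-Schindler and Lehmkuehler 2025). In this limit the convention for diagonal connections is irrelevant, by Benoist and Hongler (2019).

\smallskip
We recall two standard consequences of (F1). Let $\xi$ be a configuration outside $U_n$. Let $F$ be an event depending on the spins in $V_n$ and on variables independent of the spins. Then
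\begin{equation}\label{eq:monomix}
\mu(F\mid\xi)\leq C\mu^+_{U_n}(F)\quad\mbox{if $F$ is decreasing in the spins,}
\end{equation}
and this remains true if any set of spins is fixed to $+1$ on both sides. Indeed, requiring the plus circuits costs a constant given $F$, and inside the outermost ones the spins dominate $\mu^+_{U_n}$. For general $F$,
\begin{equation}\label{eq:mix}
C^{-1}\mu(F)\leq\mu(F\mid\xi)\leq C\mu(F).
\end{equation}
To see this, require plus circuits at macroscopic distance from $V_n$, and condition on the region $W$ inside the outermost ones. The ratio $\mu^+_W(F)/\mu(F)$ equals $\mu(\partial W\mbox{ is plus}\mid F)/\mu(\partial W\mbox{ is plus})$. It is bounded above and below by (\ref{eq:monomix}) with the signs exchanged.

\section{Crossing estimates}\label{section:cross}

\begin{lem}\label{lem:rsw}
If the contexts are $\P^{\lambda_0}$-almost surely finite, then
\begin{equation}\label{eq:H}
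\inf_{r\geq1}\P^{\lambda_0}\big(A(0;r,2r)\mbox{ has no closed crossing}\big)>0 .
\end{equation}
\end{lem}

\begin{proof}{\bf of Lemma \ref{lem:rsw}.}
Let $p_r$ be the probability that an open $*$-path crosses $A(0;r,2r)$. Deleting the rings of radius larger than $r$ multiplies it by at most a constant, since the expected number of those meeting $B(0,2r)$ is bounded. After the deletion, $j$ such annuli with centers $10r$ apart are all crossed with probability at most $(Cp_r)^j$, by (\ref{eq:mix}). If some $p_r$ were small enough, the Peierls argument would give an infinite closed cluster. Hence $\inf p_r>0$.

By duality, the probability of a closed crossing in the long direction of a rectangle of aspect ratio $4$ stays away from $1$. The edges with two closed ends form a positively associated percolation with the symmetries of $\Z^2$. For such models, K\"ohler-Schindler and Tassion (2023, Theorem 1) bound the probability of the long crossing from below by a universal increasing homeomorphism of $[0,1]$ applied to that of the short crossing. So the latter also stays away from $1$. Duality and the FKG inequality give (\ref{eq:H}).
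\end{proof}

In the rest of this section we assume (\ref{eq:H}) for some $\lambda_0\in[0,1]$, and $\lambda\leq\lambda_0$. Constants may depend on $\eps$ and $\lambda_0$. By the FKG inequality, for every $a>0$ and uniformly in $R$ and $\Omega$,
\begin{equation}\label{eq:net}
\P^\lambda_\Omega\big(\mbox{no closed path in $\Omega\cap B(0,R)$ has diameter}\geq aR\big)\geq c_a>0 .
\end{equation}
Also, uniformly in the spins outside the annulus,
\begin{equation}\label{eq:arm}
\P^\lambda\big(A(0;r,R)\mbox{ has a closed crossing}\big)\to0\quad\mbox{as }R/r\to\infty .
\end{equation}
Indeed, take $j$ annuli of ratio $2$ separated by ratios $L$. Except with probability $Cj/L$, no ring meets two of them. Without such rings, they are all crossed with probability at most $(1-c)^j$, by (\ref{eq:mix}). By (F1), the analogue of (\ref{eq:arm}) holds for plus $*$-paths.

\subsection*{Rings that cross several scales}

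Fix a site $z$. Let $d_-$ and $d_+$ be the smallest and the largest distance from $z$ to a ring, with $d_-$ replaced by $1$ if it vanishes. The ring is {\it short} if its radius is at most $d_-/100$, and {\it long} otherwise. The {\it span} of a long ring is the open interval $(\log_2d_--10,\log_2d_++10)$. Integrating over the center and then over the radius gives
\begin{equation}\label{eq:span}
\nu(\mbox{long rings whose span contains }[k,l])\leq C2^{k-l},\qquad k\leq l .
\end{equation}

Fix $m\geq20$. Split an interval $\Delta$ with integer ends into $J$ blocks of length $m$ and a shorter remainder. Given a finite set $S$ of spans meeting $\Delta$, call a block {\it regular} if it is at distance at least $2m$ from all their endpoints. Let $w(S)$ be the product over the blocks of the following weights: $4^m$ for an irregular block, and $\frac14\,2^{m\min(h,2)}$ for a regular block contained in exactly $h$ of the spans.

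\begin{lem}\label{lem:chain}
There are $\lambda(m)>0$ and $C_m$ such that, for a Poisson family of rings of intensity at most $\lambda(m)\nu$,
$$\E\sum_Sw(S)\leq C_m(2/3)^J ,$$
where $S$ runs over the subsets of the set of its spans that meet $\Delta$. If a deterministic span meeting $\Delta$ in length $j$ is added to every $S$, the bound is multiplied by $C_m2^j$.
\end{lem}

\begin{proof}{\bf of Lemma \ref{lem:chain}.}
The weight of a regular block is at most $\frac12(2^m/\sqrt2)^h$, and each span makes at most $12$ blocks irregular. Hence
$$w(S)\leq2^{-J}\prod_{\Sigma\in S}v(\Sigma),\qquad v(\Sigma)=C_m2^{(1-\frac1{2m})|\Sigma\cap\Delta|}.$$
By (\ref{eq:span}), the integral of $v$ over the rings whose span meets $\Delta$ is at most $C'_m(J+1)$. The Poisson formula bounds the expected sum by $2^{-J}\exp(\lambda(m)C'_m(J+1))$.
\end{proof}

For integers $k\geq0$ and $l\geq k+20$, and a unit vector $e$, we write
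\begin{equation}\label{eq:annuli}
r=2^k,\quad R=2^l,\quad A_i=A(z;2^ir,2^{-i}R),\quad\Pi=\{x:(x-z)\cdot e\geq r\}.
\end{equation}
Suppose that a regular block $[k,l]$ lies in the span of a ring. Inside $B(z,R)$ this ring stays within $r/10$ of a line through $z$. Hence the disc that it bounds contains $\Pi\cap B(z,R)$ for some $e$.

We consider two local laws. Under $\Q$ we keep only the short rings meeting $A_1$ and the long rings with span in $[k,l]$. Under $\Q_\Pi$ we keep only the short rings meeting $A_1$, and we declare $\Pi$ closed. Let $N_i$ be the number of closed clusters of $A_i$ that cross it. Note that $N_i$ is nondecreasing in $i$. We also need two events.
\begin{itemize}
\item $E(k,l)$: there is a closed crossing of $A_4$, and some closed cluster of $\Z^2$ is contained in $A_5$ and crosses $A_7$.
\item $E_\Pi(k,l)$: some closed cluster of $\Z^2$ is contained in $A_5\setminus\Pi$ and crosses $A_7$.
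\end{itemize}

\subsection*{Two clusters that come close to each other}

\begin{lem}\label{lem:cap}
Under $\Q$ and $\Q_\Pi$ the variable $N_4$ has a uniform geometric tail, and
$$\Q[N_4;N_4\geq2]\leq C\,\P^\lambda(E(k,l)),\qquad
\Q_\Pi[N_4;N_4\geq2]\leq Ce^{C\lambda(l-k)}\,\P^\lambda(E_\Pi(k,l)).$$
\end{lem}

\begin{proof}{\bf of Lemma \ref{lem:cap}.}
Explore the closed clusters of $A_4$ until $j\geq1$ crossing ones have been found, beginning under $\Q_\Pi$ with the cluster of $\Pi$. Condition also on the spins outside $A_4$ and on all variables affecting $A_7$. No revealed ring meets the unexplored part of $A_5\setminus A_6$. By the Markov property, (\ref{eq:mix}) and (\ref{eq:H}), with conditional probability at least $c$ no unexplored closed path crosses either component of $A_5\setminus A_6$.

This shows that $N_4\geq j+1$ has probability at most $1-c$ given $N_4\geq j$. For $j=1$ it also shows that, with probability at least $c$, an unexplored closed crossing of $A_7$ belongs to a cluster contained in $A_5$. This produces $E$ or $E_\Pi$. To return to $\P^\lambda$, require the absence of the long rings that were discarded and could meet $A_1$. By (\ref{eq:span}) this has probability at least $c$ in the first case and $ce^{-C\lambda(l-k)}$ in the second.
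\end{proof}

The next lemma is the reason for introducing rings. Put $f_\lambda(k,l)=4^{l-k}\P^\lambda(E(k,l))$, and $f_\lambda(k,l)=4^{l-k}$ if $0\leq l-k<20$.

\begin{lem}\label{lem:merge}
For every $l$ we have $\int_0^{\lambda_0}\sum_{k=0}^lf_\lambda(k,l)\,d\lambda\leq C$.
\end{lem}

\begin{proof}{\bf of Lemma \ref{lem:merge}.}
Let the rings arrive at rate $\nu$ during the time interval $[0,\lambda_0]$. Let $\U_\lambda$ be the exterior of $B(0,3\cdot2^{-6}R)$ together with the closed clusters adjacent to it at time $\lambda$. Call a jump an arrival which attaches to $\U_\lambda$ a cluster that already had diameter at least $2^{-8}R$.

At a jump, condition on the past of $\U$. By the Markov property and (\ref{eq:net}), with probability at least $c$ the complement of the current set $\U\cup\partial\U$ contains no closed path of that diameter even at time $\lambda_0$. In that case there is no further jump. So the expected number of jumps is at most $1/c$.

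Now let $k\leq l-20$ and $z\in r\Z^2\cap B(0,2^{-7}R)$. If $E(k,l)$ occurs around $z$, then any ring with center within $r/2$ of $z$ and radius in $[2^9r,2^{10}r)$ causes a jump. These sets of rings have the same positive measure, and are disjoint up to null sets for different pairs $(k,z)$. The expected jump rate at time $\lambda$ is therefore at least $c\sum_{k\leq l-20}f_\lambda(k,l)$.
\end{proof}

\begin{lem}\label{lem:half}
As $m\to\infty$, we have $2^m\P^\lambda(E_\Pi(k,k+m))\to0$, uniformly in $k$, $e$ and $\lambda$.
\end{lem}

\begin{proof}{\bf of Lemma \ref{lem:half}.}
We count the points $z\in r\Z^2\cap B(0,R)$ around which $E_\Pi$ occurs. Let $N$ be the number of closed clusters contained in $B(0,2R)$ with diameter at least $2^{-8}R$. Exploring them in turn and using (\ref{eq:net}) gives $\E N^2\leq C$.

If such a cluster $K$ realizes $E_\Pi$ around $z$, then $\max_{x\in K}x\cdot e-z\cdot e\in[-2^8r,r]$. Thus $K$ confines $z$ to one strip from a fixed family of $C2^m$ strips of width $2^{10}r$. Moreover the exterior boundary of $K$ is plus and $*$-connected. So, for any fixed $L$ and large $m$, a plus $*$-path crosses $A(z;2^8r,Lr)$. Let $Y$ be the largest number of points with this last property in one strip. The count is at most $NY$.

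Given $\eta>0$, choose $L$ so that the property has probability at most $\eta$ given the spins outside $B(z,2Lr)$. The points of a strip split into $CL^2$ classes, in each of which the indicators are dominated by independent Bernoulli variables of parameter $\eta$. Hoeffding's inequality and a union bound give $\|Y\|_2\leq C\eta2^m$ for large $m$. By translation invariance and the Cauchy--Schwarz inequality, $4^m\P^\lambda(E_\Pi)\leq C\eta2^m$.
\end{proof}

\subsection*{Moving a plus boundary}

A finite set $\Omega$ is {\it simple} if its complement is $*$-connected. Let $\hat\Omega$ be the interior of the union of its pixels. The components of $\hat\Omega$ are then simply connected. Let $\Omega[d]$ be the set of sites at distance more than $d$ from $\Omega^c$. The next lemma concerns the Ising model only.

\begin{lem}\label{lem:ising}
For all $\iota,\eta>0$ there is $\theta>0$ such that the following holds for large $n$ and all simple $\Omega\subset B(0,n)$. Let $F$ be a decreasing event depending on the spins in $V\subset\Omega[\iota n]$ and on independent variables. If $\Omega'$ contains the components of $\Omega[\theta n]$ that meet $V$, then
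$$\mu^+_\Omega(F)\leq\mu^+_{\Omega'}(F)+\eta .$$
\end{lem}

\begin{proof}{\bf of Lemma \ref{lem:ising}.}
Explore $\Omega\setminus\Omega[\theta n]$ and the minus clusters adjacent to it. If $V$ is not reached, the unexplored components meeting $V$ lie in $\Omega'$ and have plus boundary values. So it suffices to show that the probability of reaching $\Omega[\iota n]$ tends to $0$ along any sequence with $n\to\infty$ and $\theta\to0$.

Covering $\Omega[\iota n]$ by finitely many boxes and passing to a subsequence, we need only treat one box $B(xn,\iota n/4)$ with $B(xn,\iota n/2)\subset\Omega$. We may assume that the Riemann maps $\psi_n$ from $(\D,0)$ onto the component of $x$ in $\hat\Omega/n$ converge. The rescaled box lies in $\psi_n((1-2c)\D)$ for some $c>0$.

Take $j$ equally spaced points $\zeta$ on the unit circle. For large $n$, a minus path that reaches the box from near $\Omega^c$ crosses the image under $n\psi_n$ of one of the sets $\{w\in\D:10/j<|w-\zeta|<c\}$. This quadrilateral has two plus sides. Making the other two sides minus can only favor the crossing. By (F2), the upper limit of the probability is at most $j\cdot Cj^{-5/3}$, and $j$ is arbitrary.
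\end{proof}

Here is a consequence. Let $\Omega^{(n)}\subset B(0,Cn)$ be simple sets such that $\hat\Omega^{(n)}/n$ converges in the Carath\'eodory sense to $\chi(\D)$, with $\chi$ univalent. For $t<1$, uniformly over monotone events $F$ in $\chi(t\D)_n$,
\begin{equation}\label{eq:cara}
\lim_{t'\uparrow1}\,\limsup_{n\to\infty}\,\big|\mu^+_{\Omega^{(n)}}(F)-\mu^+_{\chi(t'\D)_n}(F)\big|=0 .
\end{equation}
One inequality is monotonicity. The other is Lemma \ref{lem:ising}, because the curve $\chi(t'\partial\D)$ is eventually within $\theta/2$ of the boundary of $\chi(\D)$.

\begin{lem}\label{lem:far}
For all $m$ and $\eta>0$ there is $\iota>0$ such that the following holds for large $k$ and $l\leq k+m$. Let $K'\subset A_1$ be connected. Fix the spins to $+1$ on $K'$ and arbitrarily outside $A_1$. Use those rings of $\Q$, or of $\Q_\Pi$, that avoid $K'$. Then the probability that $A_1$ has a closed crossing avoiding $K'$, while $A_4$ has no closed crossing at distance more than $\iota r$ from $K'$, is at most $\eta$.
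\end{lem}

\begin{proof}{\bf of Lemma \ref{lem:far}.}
For a given center, the radii of the rings that meet the connected set $K'$ form an interval. Hence
\begin{equation}\label{eq:miss}
\nu\left(\begin{array}{c}\mbox{rings of radius $\geq s$, centered within $2R$ of $z$,}\\ \mbox{that avoid $K'$ and come within $d$ of it}\end{array}\right)\leq CR^2(d+1)s^{-3}.
\end{equation}
We take $\iota\ll\delta\ll1$. Call collar the union of the boxes $B(x,\iota r)$ with $x\in K'\cap A_3$. By (\ref{eq:miss}), at the cost $\eta/2$ we may delete the rings of radius at least $\delta r$ that meet the collar.

Let $V$ be $A_1$ minus $K'$ and the collar. Explore the set $\CC$ of closed sites joined to the hole of $A_1$ by a closed path in $V$. Let $\SS$ be the set of open sites revealed. If $\CC$ crosses $A_1$, the required crossing of $A_4$ exists. Otherwise, by duality, the union of $\SS$, $K'$ and the collar contains a $*$-circuit around the hole.

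We now reduce the use of the collar to two boxes. Join every site of the circuit that is not in $\SS$ to a fixed site of $K'$, going first inside one box of the collar, if necessary, and then inside $K'$. This writes the circuit as a sum of closed $*$-paths, and one of them, $\Gamma$, has nonzero winding number around the hole. It lies in the union of $\SS$, $K'$ and at most two boxes of the collar. We choose it as a function of the exploration.

Enlarge the two boxes to radius $10\delta r$ and call them gates. Let $W$ be the set of sites of $A_1$, outside $\SS$, $K'$ and the gates, around which $\Gamma$ has winding number zero. Since $\CC$ is joined to the hole without meeting $\Gamma$, it is disjoint from $W$. Every site of $\partial W$ is plus, or in a gate, or outside $A_1$. A revealed ring can meet $\Gamma$ only in one of the two boxes, and it is then contained in a gate. So no revealed ring meets $W$.

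A closed crossing of $A_1$ avoiding $K'$ contains a path in $W$ from a gate to distance $r$. Around each gate there is an annulus of outer radius at most $r$ that misses both gates and whose ratio tends to infinity as $\delta\to0$. By monotonicity and (\ref{eq:arm}), the conditional probability of such a path is less than $\eta/2$ for small $\delta$.
\end{proof}

Suppose that to each connected $K\subset A_2$ we have assigned a connected set $K'$ within Hausdorff distance $\theta R$ of $K$. Take a second, independent family of rings of intensity $\lambda'\nu$, with $\lambda'\leq\lambda$, restricted in the same way as the first. Given this family, let $p(K)$ be the probability that $A_1$ has a closed crossing avoiding $K'$, when the spins are $+1$ on $K'$ and $-1$ outside $A_1$, and only the rings avoiding $K'$ are used. No half-plane is declared closed in computing $p(K)$. Define
\begin{equation}\label{eq:g}
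g=\left\{\begin{array}{ll}1&\mbox{if }N_2\geq2,\\ p(K)&\mbox{if $K$ is the only crossing cluster of $A_2$,}\\ 0&\mbox{if }N_2=0.\end{array}\right.
\end{equation}

\begin{lem}\label{lem:compare}
There is $C$ with the following property. For all $m$ and $\eta>0$ there is $\theta>0$ such that, for large $k$ and $l\leq k+m$,
$$\Q[g]\leq C\,\P^\lambda(E(k,l))+\eta,\qquad\Q_\Pi[g]\leq Ce^{C\lambda(l-k)}\P^\lambda(E_\Pi(k,l))+\eta .$$
\end{lem}

\begin{proof}{\bf of Lemma \ref{lem:compare}.}
Fix a possible crossing cluster $K$. We bound the expectation of $p(K)$ through four changes. Each additive error is uniform in $K$ and can be made as small as we wish.

First, by Lemma \ref{lem:far}, replace the crossing event by the event that $A_4$ has a closed crossing at distance more than $\iota r$ from $K'$. Second, by (\ref{eq:monomix}), replace the law of the spins by $\mu^+_\Omega$ with $\Omega=A_3\setminus K'$. This costs a factor independent of $m$, since circuits are needed only in the two components of $A_3\setminus A_4$. Third, $\Omega$ is simple because $K'$ crosses $A_3$. So for small $\theta$, Lemma \ref{lem:ising} allows us to replace $\Omega$ by $A_3\setminus(K\cup\partial K)$. Fourth, discard the rings that meet $K\cup\partial K$. If such a ring affects the event, it has radius at least $\iota r/4$, it avoids $K'$, and it comes within $\theta R+1$ of $K'$. By (\ref{eq:miss}) such rings are unlikely to be present.

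By the Markov property, the resulting probability is at most the conditional probability, in the first field and given that $K$ is a cluster of $A_2$, that $A_4$ has a closed crossing disjoint from $K$. This event implies $N_4\geq2$. We multiply by the probability that $K$ is a cluster and sum over $K$. The expectation of $g$ is then at most $C$ times that of $N_4{\bf 1}_{\{N_4\geq2\}}$, plus a small multiple of that of $N_4$. Lemma \ref{lem:cap} concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{theo:one}}\label{section:one}

By Lemma \ref{lem:rsw}, (\ref{eq:H}) holds with some $\lambda_0>0$. The main step is Proposition \ref{prop:key} below, which says that closed paths stay away from the boundary of a slightly deformed context.

We write $\P^{\lambda,\gamma}_\Omega$ when the rings of radius larger than $\gamma n$ are discarded. For smooth Jordan domains $I\Subset O\Subset D$, let
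$$G_n^{\lambda,\gamma}(I,O,D)=\P^{\lambda,\gamma}_{D_n}(O_n\setminus I_n\mbox{ has no closed crossing}).$$
We always take $4\gamma$ smaller than the diameter of $I$ and than the distance from $O$ to the exterior of $D$.

Let $\U$ be the exterior of $O_n$ together with the closed clusters adjacent to it. When there is no closed crossing, $I_n$ lies in a component $\Omega$ of the complement of $\U\cup\partial\U$, and we say that $\Omega$ exists. This set is simple, $\partial\Omega$ is open and $*$-connected, and the conditional law inside $\Omega$ is $\P^{\lambda,\gamma}_\Omega$.

Let $\phi$ be conformal near $\overline D$, and put $\phi_n(x)=n\phi(x/n)$. Let $\Omega^\phi$ be the simple set of the sites whose pixel lies in $\phi_n(\hat\Omega)$. Define
$$\tau(\Omega)=\P^{\lambda',\gamma'}_{\Omega^\phi}\left(\begin{array}{c}\mbox{some closed path in $\Omega^\phi$ of diameter}\geq an\\ \mbox{comes within $\rho n$ of the complement of $\Omega^\phi$}\end{array}\right).$$

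\begin{prop}\label{prop:key}
There are $\lambda_1\in(0,\lambda_0]$ and $\theta_0>0$ with the following property. Take $\eta>0$ and finitely many choices of $(I,O,D,\phi,\gamma,\gamma',a)$ with $|\phi'-1|\leq\theta_0$. Then there is $\rho>0$ and, for each large $n$, a set $\Lambda_n\subset[0,\lambda_1]$ of measure at least $3\lambda_1/4$, such that for each of these choices
$$\E^{\lambda,\gamma}_{D_n}[\tau(\Omega);\ \Omega\mbox{ exists}]\leq\eta\qquad\mbox{for all $\lambda\in\Lambda_n$ and $\lambda'\leq\lambda$}.$$
\end{prop}

\begin{proof}{\bf of Proposition \ref{prop:key}.}
We call first field the one in $D_n$, and second field the one in $\Omega^\phi$. To obtain the rings of the second field, we take an independent family in the plane and retain those contained in $\Omega^\phi$. We shall choose constants $m_1,\lambda_1,m_0,\theta_0$, in this order, independently of the data.

We work with an interval of scales $[k_0,l_0]$ of fixed length $T$, divided into periods of length $m\leq m_0$. We require $2^{-m_0}bn\leq2^{l_0}\leq bn$, where $b>0$ is small in terms of the data and of $m_1$. Put $\rho=2^{-T-m_0}b/100$.

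For $z\in2^{k_0}\Z^2$, let $z'$ be the site nearest to $\phi_n(z)$. Let ${\cal T}_z$ be the event that $\Omega$ exists, that $\partial\Omega$ meets $B(z,2^{k_0})$, and that the second field has a closed crossing of $A(z';2^{k_0},2^{l_0})$ in $\Omega^\phi$. The expectation in the statement is at most $\sum_z\P({\cal T}_z)$.

\medskip\noindent{\it Step 1. Splitting the scales.}
Fix $z$, and let $d(z)$ be one plus its distance to the curve $n\partial O$. Three kinds of spans are called active:
\begin{itemize}
\item those of the long rings of the first field, seen from $z$;
\item those of the retained long rings of the second field, seen from $z'$;
\item the deterministic span $(\log_2d(z)-10,\infty)$, which accounts for the curve $n\partial O$.
\end{itemize}
A cut is an integer that lies in no active span. In each period containing a cut, the interval from the first to the last cut is called {\it free}. The closures of the remaining components of $[k_0,l_0]$ are called {\it covered}. We split each covered interval into blocks of length $m_1$ as in Lemma \ref{lem:chain}, with $S$ the set of active spans that meet it. Each regular block lies in at least one active span.

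\medskip\noindent{\it Step 2. A local factor for each piece.}
A piece is a regular block, or a free interval of length at least $20$. For a piece $[k,l]$ we use the notation (\ref{eq:annuli}), and we translate the second field so that $z'$ becomes $z$. For $K\subset A_2$, let $K'$ be the set of sites whose pixel meets the image under $\phi_n$ of the pixels of $K$. It is within distance $C\theta_0R+3$ of $K$. If $K$ is disjoint from $\Omega$, then $K'$ is disjoint from $\Omega^\phi$. In that case, given the rings and everything outside $A_1$, the second field crosses $A_1$ with probability at most $p(K)$, provided that the rings used in $p(K)$ include the retained rings meeting $A_1$.

Assume that $\partial\Omega$ meets $B(z,2^{k_0})$. Every site of $\partial\Omega$ has a neighbor in $\U$. So for each piece below the deterministic span, a closed cluster contained in $\U$ crosses $A_2$. We now attach to each piece a variable $Y$ which bounds the conditional probability that the second field crosses $A_1$.

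(a) For a free interval, the rings meeting $A_1$ are among those kept under $\Q$. We take $Y=g$, as defined in (\ref{eq:g}).

(b) Consider a regular block lying in exactly one active span. This span comes from an obstacle. The obstacle is the disc of a ring of the first field, or the preimage under $\phi_n$ of the disc of a retained ring, or the exterior of $nO$. If $\theta_0$ and $b$ are small in terms of $m_1$, it contains $\Pi\cap B(z,R)$ for a half-plane $\Pi$ as in (\ref{eq:annuli}), determined by the obstacle. The set $\partial\Omega$ does not meet $\Pi\cap B(z,R)$. For a ring of the first field, this is because $\partial\Omega$ is open, $*$-connected and of larger diameter than the ring. For the other two obstacles it is clear.

Delete the long rings and declare $\Pi$ closed. If $\Pi\cap A_2$ lies outside $\Omega$, then its cluster is a crossing cluster disjoint from $\Omega$. If it lies inside $\Omega$, then its cluster is distinct from the crossing cluster contained in $\U$, so that $N_2\geq2$. In both cases we may take $Y=g$, computed as under $\Q_\Pi$.

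(c) For a regular block lying in at least two active spans, let $Y$ be the indicator that a plus $*$-path of the first field crosses $A_2$. Because of $\partial\Omega$, it equals $1$.

Given the first field and all the rings, the probability of ${\cal T}_z$ is at most the product of the variables $Y$.

\medskip\noindent{\it Step 3. Taking expectations.}
We sum over the possible splittings and, in each covered interval, over the possible sets $S$. For the latter we allow all subsets of the long rings of the two families whose span, intersected with $[k_0,l_0]$, is nonempty and lies in that interval. We then drop the requirement that the splitting is the true one. For given rings, (\ref{eq:mix}) factorizes the expectation at the cost of a constant $C_0$ per piece. Distinct pieces use disjoint sets of rings, which are also disjoint from those allowed in the sets $S$. So the expectation over the rings factorizes as well.

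Multiply the contribution of each interval $[k,l]$ by $4^{l-k}$. By Lemmas \ref{lem:half} and \ref{lem:compare} and by (F1), we can choose $m_1$ large, and then $\lambda_1$ and $\theta_0$ small, so that for large $n$
$$C_04^{m_1}\E Y\leq\tfrac14\,2^{m_1}\ \mbox{ in case (b)},\qquad C_04^{m_1}\E Y\leq\tfrac14\,4^{m_1}\ \mbox{ in case (c)}.$$
We also require $2\lambda_1\leq\lambda(m_1)$. By Lemma \ref{lem:chain}, a covered interval $\Delta$ contributes at most $C2^{-c|\Delta|}$. The deterministic span meets at most one covered interval, and gives an extra factor at most $C\omega(z)$, where
$$\omega(z)=1+2^{l_0}/\max(d(z),2^{k_0}).$$
By Lemma \ref{lem:compare}, a free interval $[k,l]$ contributes at most $Cf_\lambda(k,l)+\eta'$. Here $C$ and $c$ do not depend on $m_0$, and $\eta'$ is as small as we wish if $\theta_0$ is small in terms of $m_0$.

A period $[t-m,t]$ either contains no cut, or has a free interval $[t-m+i,t-j]$. Put
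$$u_{t,m}(\lambda)=C2^{-cm}+C\sum_{i,j\geq0,\ i+j\leq m}2^{-c(i+j)}f_\lambda(t-m+i,t-j).$$
Summing over the splittings, and taking $\eta'$ small enough, we obtain
\begin{equation}\label{eq:product}
4^T\,\P({\cal T}_z)\leq C\omega(z)\prod_{\mbox{\scriptsize periods }[t-m,t]}\big(u_{t,m}(\lambda)+\tfrac14\big).
\end{equation}

\medskip\noindent{\it Step 4. Choosing the periods.}
By Lemma \ref{lem:merge}, $\sum_{m\leq m_0}\int_0^{\lambda_1}u_{t,m}\,d\lambda\leq C_1$ for all $t\geq m_0$, with $C_1$ independent of $m_0$. Fix $m_0\geq16C_1/\lambda_1$, and then $\theta_0$. Let $T$ be a multiple of $m_0!$, and consider the $T$ largest integers $t$ with $2^t\leq bn$. By averaging, there are $m\leq m_0$ and a residue class modulo $m$ such that the mean of $\int_0^{\lambda_1}u_{t,m}\,d\lambda$ over the $T/m$ values of $t$ in that class is at most $\lambda_1/16$. These values define the periods.

Let $\Lambda_n$ be the set of $\lambda\leq\lambda_1$ for which the mean of $u_{t,m}(\lambda)$ is at most $1/4$. Its measure is at least $3\lambda_1/4$ by Markov's inequality. For $\lambda\in\Lambda_n$, the inequality of arithmetic and geometric means bounds the product in (\ref{eq:product}) by $2^{-T/m_0}$. Since $\partial O$ is smooth, the sum of $\omega(z)$ over the relevant $z$ is at most $C'T4^T$, where $C'$ does not depend on $T$ or $n$. Thus $\sum_z\P({\cal T}_z)\leq CC'T2^{-T/m_0}$, which is less than $\eta$ for large $T$.
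\end{proof}

For $\psi$ univalent on $\D$ and $t_1<t_2<t_3<1$, write $G_n^{\lambda,\gamma}(\psi;t_1,t_2,t_3)$ for the probability $G_n^{\lambda,\gamma}$ associated with the three domains $\psi(t_i\D)$.

\begin{prop}\label{prop:transport}
Let $\psi$ and $\chi$ be univalent on $\D$, let $0<t_1'<t_1<t_2<t_2'<t_3<1$, and let $\gamma>0$. Then, as $n\to\infty$,
$$G_n^0(\chi;t_1',t_2',t_3)\geq G_n^{\lambda_1/2,\gamma}(\psi;t_1,t_2,t_3)-o(1).$$
\end{prop}

\begin{proof}{\bf of Proposition \ref{prop:transport}.}

\noindent{\it Step 1. Reduction to maps close to the identity.}
The set of univalent maps is path connected, since $(\psi(uw)-\psi(0))/u$ tends to a linear map as $u\downarrow0$. So we can pass from $\psi$ to $\chi$ by composing a finite number $J$ of maps $\phi$, each satisfying $|\phi'-1|\leq\theta_0$ near the current image of $t_3\overline\D$. At each step we slightly enlarge the annulus, going from $(t_1,t_2)$ to $(t_1',t_2')$.

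Define $\kappa$ by $(1+\kappa)^2=1+1/(4J)$. We take cutoffs smaller than $\gamma$ and small in terms of $\kappa$ and of the maps, each at most a quarter of the previous one. We apply Proposition \ref{prop:key} to the $J$ steps at once. The set $\Lambda_n\cap[0,\lambda_1/2]$ has measure at least $\lambda_1/4$. So it contains $J+1$ decreasing intensities with gaps at least $\lambda_1/(8J)$, hence with successive ratios at least $(1+\kappa)^2$.

Removing rings increases $G_n$. It is therefore enough to prove, for a single step, that
\begin{equation}\label{eq:step}
G_n^{\lambda',\gamma'}(I',O',D')\geq G_n^{\lambda,\gamma}(I,O,D)-\eta-o(1).
\end{equation}
Here $D'=\phi(D)$, $I'\Subset\phi(I)$, $\phi(O)\Subset O'$, $\lambda\in\Lambda_n$ and $(1+\kappa)^2\lambda'\leq\lambda$. In Proposition \ref{prop:key} we take $4a$ smaller than the distance from $I'$ to the exterior of $\phi(I)$, and we may assume $\rho<a$. Below, $\P$ and $\P'$ refer to the parameters $(\lambda,\gamma)$ and $(\lambda',\gamma')$.

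\medskip\noindent{\it Step 2. Two circuits.}
Let $H\subset\Omega\subset D_n$, with $H$ and its complement connected. The rim of $H$ is $\partial(H^c)$. Put
$$F(H,\Omega)=\frac{\P_\Omega(\mbox{the rim of $H$ is open})}{\P_{D_n}(\mbox{the rim of $H$ is open})}=F_0(H,\Omega)\,e^{\lambda M(H,\Omega)} .$$
Here $M(H,\Omega)$ is the $\nu$-measure of the admissible rings in $D_n$ that meet both $H$ and $\Omega^c$, and
$$F_0(H,\Omega)=\frac{\mu^+_\Omega(H\mbox{ is plus})}{\mu^+_{D_n}(H\mbox{ is plus})}=\frac{\mu^+_{D_n}(\Omega^c\mbox{ is plus}\mid H\mbox{ is plus})}{\mu^+_{D_n}(\Omega^c\mbox{ is plus})}.$$
By the FKG inequality, $F_0$ is increasing in $H$. Define $F'$, $F_0'$ and $M'$ in the same way in $D'_n$.

Let $\pi(\Omega)$ be the probability that the exploration from the exterior of $O_n$ produces $\Omega$. The Markov property gives, for every $H$,
\begin{equation}\label{eq:outer}
\sum_{\Omega\supset H}\pi(\Omega)F(H,\Omega)\leq1 .
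\end{equation}
In $D'_n$ we explore from the inside. Call hull the context of $I'_n$ with its holes filled, and let $\pi'(H)$ be the $\P'_{D'_n}$-probability that the hull is $H$. This event depends only on the sites of $H$ and forces the rim to be open. Hence, for $H\subset\Omega^\phi$,
\begin{equation}\label{eq:inner}
\P'_{\Omega^\phi}(\mbox{the hull is }H)=\pi'(H)F'(H,\Omega^\phi).
\end{equation}
Write $H\prec\Omega$ if $H$ is at distance at least $\rho n/2$ from the complement of $\Omega^\phi$. Outside the event defining $\tau(\Omega)$, the hull satisfies $H\prec\Omega$. So (\ref{eq:inner}) and Proposition \ref{prop:key} give
\begin{equation}\label{eq:mixed}
G_n^{\lambda,\gamma}(I,O,D)-\eta\leq\sum_{(H,\Omega):\,H\prec\Omega}\pi(\Omega)\,\pi'(H)\,F'(H,\Omega^\phi).
\end{equation}

\medskip\noindent{\it Step 3. Comparing $F'$ with $F$.}
To each $H$ occurring in (\ref{eq:mixed}) we assign smooth Jordan domains $U\Subset V$ such that $H\subset U_n$ and $nV$ lies in the filled $\rho n/10$-neighborhood of $H$. By covering $H/n$ with squares of side $\rho/100$, we can take these pairs from a finite family independent of $n$. Put $H^*=(\phi^{-1}V)_n$. If $H\prec\Omega$, then $H^*\subset\Omega[\rho n/10]$. We claim that, uniformly over $H\prec\Omega$,
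\begin{equation}\label{eq:kernel}
F'(H,\Omega^\phi)\leq(1+o(1))\,F(H^*,\Omega).
\end{equation}

Let ${\cal A}'$ be the event that $V_n\setminus U_n$ has no minus crossing. Let ${\cal A}$ be the same event for $\phi^{-1}U$ and $\phi^{-1}V$. Decompose these events according to the hull of the inner domain in the noiseless field. The identity (\ref{eq:inner}) for that field and the monotonicity of $F_0$ give
$$F_0'(H,\Omega^\phi)\leq\frac{\mu^+_{\Omega^\phi}({\cal A}')}{\mu^+_{D_n'}({\cal A}')},\qquad\frac{\mu^+_\Omega({\cal A})}{\mu^+_{D_n}({\cal A})}\leq F_0(H^*,\Omega).$$
The quotient of these two fractions tends to $1$ uniformly. Indeed, along any sequence we may assume that $\hat\Omega/n$ converges in the Carath\'eodory sense. The rescaled sets $\Omega^\phi$ then converge to the image of the limit under $\phi$, and we apply (\ref{eq:cara}) and (\ref{eq:cle}).

A ring counted by $M'(H,\Omega^\phi)$ has radius between $\rho n/8$ and $\gamma'n$. Map its center and radius by
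$$(y,s)\mapsto\big(\phi_n^{-1}(y),\,(1+\kappa)\,|(\phi_n^{-1})'(y)|\,s\big).$$
Since $\gamma'$ is small, for large $n$ the new disc contains the preimage of the old one with a margin of several pixels. So it meets both $H^*$ and $\Omega^c$. These sets are connected and wider than the disc, so the new ring meets them too, and it is counted by $M(H^*,\Omega)$. The map sends $\nu$ to $(1+\kappa)^2\nu$. Therefore
$$\lambda'M'(H,\Omega^\phi)\leq\lambda'(1+\kappa)^2M(H^*,\Omega)\leq\lambda M(H^*,\Omega),$$
which proves (\ref{eq:kernel}).

Insert (\ref{eq:kernel}) in (\ref{eq:mixed}) and sum first over $\Omega$, using (\ref{eq:outer}). We are left with $1+o(1)$ times the sum of $\pi'(H)$ over hulls contained in $O'_n$. This proves (\ref{eq:step}).
\end{proof}

We can now pass from one good boundary to all boundaries.

\begin{prop}\label{prop:wet}
For all $\iota,\eta>0$ there is $\rho>0$ such that, for large $n$ and every simple $\Omega\subset B(0,n)$,
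$$\P^0_\Omega\big(\mbox{a closed path joins $\Omega[\iota n]$ to $\Omega\setminus\Omega[\rho n]$}\big)\leq\eta .$$
\end{prop}

\begin{proof}{\bf of Proposition \ref{prop:wet}.}
Suppose not. After passing to a subsequence and decreasing $\eta$, we find a point $x$, numbers $\rho_n\to0$ and simple sets $\Omega^{(n)}\supset B(xn,\iota n/2)$ with the following property. With probability at least $3\eta$, a closed path joins $B(xn,\iota n/4)$ to $\Omega^{(n)}\setminus\Omega^{(n)}[\rho_nn]$. We may assume that the rescaled sets converge, as seen from $x$, to $\chi(\D)$. Choose $t_1'<t_1<1$ such that $\chi(t_1'\D)$ contains the closed box of radius $\iota/4$ around $x$.

Apply Proposition \ref{prop:key} to the discs $\D,2\D,3\D$, with $\phi$ the identity, $\gamma=\gamma'=1/10$ and $\lambda=\lambda'\in\Lambda_n\cap[\lambda_1/2,\lambda_1]$. By (\ref{eq:H}), the set $\Omega$ exists with probability bounded below. So for any $a>0$ there is $\rho\in(0,a)$ and, for each large $n$, a realization of $\Omega$ with $\tau(\Omega)\leq\eta$. Along a further subsequence, these realizations converge after rescaling, as seen from $0$, to a domain $\psi(\D)$ with $\psi(0)=0$ and $\D\subset\psi(\D)\subset2\D$.

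By Koebe's theorem we can fix $a$ in advance, depending only on $t_1$, so that $\psi(t_1\D)$ is at distance at least $3a$ from the boundary of $\psi(\D)$. Choose $t_2>t_1$ so that $\psi(t_2\partial\D)$ is within $\rho/2$ of that boundary. For large $n$, a closed crossing between the two curves implies the event defining $\tau$. By monotonicity in the domain and in the rings, for every $t_3\in(t_2,1)$ and large $n$,
$$G_n^{\lambda_1/2,\gamma}(\psi;t_1,t_2,t_3)\geq1-\eta .$$

Fix $t_2'\in(t_2,1)$. Proposition \ref{prop:transport} gives $G_n^0(\chi;t_1',t_2',t_3)\geq1-\eta-o(1)$ for every $t_3\in(t_2',1)$. Let $t_3\uparrow1$ and use (\ref{eq:cara}). For large $n$, under $\P^0_{\Omega^{(n)}}$, a closed path goes from $\chi(t_1'\D)_n$ to the exterior of $\chi(t_2'\D)_n$ with probability at most $2\eta$. Since $\rho_n\to0$, this is a contradiction.
\end{proof}

\begin{proof}{\bf of Theorem \ref{theo:one}.}
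We work under $\P^0$. Fix $a,\eta\in(0,1)$, put $L=2^{12}$, and let $r$ be the largest power of $2$ below $an/(100L)$. Cover $B(0,n)$ by a bounded number of boxes $B$ of radius $r$. Write $tB$ for the concentric box of radius $tr$. With probability tending to $1$, each box contains a minus site. By Lemma \ref{lem:cap} there is $J$ such that, except with probability $\eta$, the annuli $LB\setminus B$ have fewer than $J$ crossing closed clusters in total.

Given a closed path $\Gamma$, let $V$ be the union of the boxes $2LB$ such that $B$ meets $\Gamma$. Let $B_1$ and $B_2$ be boxes containing its ends. There is a bounded number of possible triples $(V,B_1,B_2)$, so we fix one. Let $K$ consist of $2LB_1$, the minus clusters of $V$ adjacent to it, and the boundary in $V$ of this union. If $K$ meets $4LB_2$, then $\Gamma$ has an $an$-shadow, which may be a single minus site when its ends are close. Assume that $K$ misses $4LB_2$. Then $\Gamma$ joins $K$ to a site at distance more than $3Lr$ from $K$.

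For each box $B$ used in $V$, the set $2LB\setminus K$ is simple, and its boundary sites inside $2LB$ are plus. We can therefore apply (\ref{eq:monomix}) and Proposition \ref{prop:wet} conditionally on $K$. Starting from $\iota_1=a/(400L)$, we choose successively $\iota_1>\iota_2>\dots>\iota_J>0$ so that the following holds with probability as close to $1$ as we wish. For no $j<J$ and no such $B$ does a closed path in $LB$ join a site at distance at least $\iota_jn$ from $K$ to a site at distance at most $\iota_{j+1}n+1$ from $K$.

On this event, choose for each $j$ a site $x_j$ of $\Gamma$ whose distance to $K$ lies in $[\iota_jn,\iota_jn+1]$. If two of these sites lie in the same box $B$, they belong to different closed clusters of $LB$. Each of these clusters crosses $LB\setminus B$. This gives $J$ crossing clusters, which we have excluded. So with probability at least $1-2\eta-o(1)$, every closed path has an $an$-shadow.
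\end{proof}

\section{Proof of Theorem \ref{theo:two}}\label{section:two}

Let $\eps$ be invisible. By (F1), (\ref{eq:H}) holds with $\lambda_0=0$. So the results of Section \ref{section:cross} apply to the field without rings. We use the notation (\ref{eq:annuli}) with $l=k+m$. We first show that
\begin{equation}\label{eq:four}
\limsup_{k\to\infty}\P^0(N_0\geq2)\leq2^{-(21/8+o(1))m}\qquad\mbox{as }m\to\infty .
\end{equation}
Suppose that $N_0\geq2$. Up to an event of small probability, shadowing gives a minus crossing of $A_1$. Let $K$ be its closed cluster in $A_1$. Another closed crossing of $A_1$ avoids $K\cup\partial K$. Apply Lemma \ref{lem:far} conditionally on each possible crossing cluster, and sum over these clusters, whose expected number is bounded. Again up to small probability, $A_4$ has a closed crossing at distance more than $\iota r$ from $K$. A shadow of it is a minus crossing of $A_5$ disjoint from $K$. Thus two distinct minus clusters cross $A_5$, and (F3) gives (\ref{eq:four}).

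Now replace each ring by the filled disc. Short discs, long discs and spans are defined from the ring. Let $W(z;k,l)$ be the event that $A(z;2^k,2^l)$ has two crossing closed clusters when some subset of the discs is used. We also allow one arbitrary half-plane to be declared closed. Let $d$ be the distance from $z$ to its boundary, with $d=\infty$ if there is no half-plane.

\begin{lem}\label{lem:W}
There are $C_2,c>0$ such that, for all small enough $\lambda$ and all $0\leq k<l$,
\begin{equation}\label{eq:W}
\P^\lambda(W(z;k,l))\leq C_2\,2^{-(2+c)(l-k)}\Big(1+\frac{2^l}{\max(d,2^k)}\Big).
\end{equation}
\end{lem}

\begin{proof}{\bf of Lemma \ref{lem:W}.}
Let $C_0$ be the cost per annulus in (\ref{eq:mix}). Consider the event that some subset of the short discs gives $N_1\geq2$. Call the block $[k,k+m]$ good if this event has probability at most $4^{-m}/(4C_0)$, and at most $2^{-m}/(4C_0)$ when a half-plane $\Pi$ as in (\ref{eq:annuli}) is closed.

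By (\ref{eq:four}) and Lemmas \ref{lem:cap} and \ref{lem:half}, we can fix $m$ and $k_1$ so that, without discs and for $k\geq k_1$, the probabilities of $N_4\geq2$ are at most half of these two bounds. We also take $m$ so large that a plus $*$-path crosses $A_2$ with probability at most $1/(4C_0)$.

\medskip\noindent{\it Good blocks imply (\ref{eq:W}).}
Assume that all blocks in $[k_1,l]$ are good, and split $[\max(k,k_1),l]$ into blocks. Let $S$ consist of the spans of the long discs used in $W$, together with the span $(\log_2(1+d)-10,\infty)$ of the half-plane. The annulus of each block has two crossing clusters, so it is not contained in a disc or in the half-plane.

If a regular block lies in no span, only short discs are used in its annulus $A_1$. If it lies in exactly one span, some crossing cluster avoids the corresponding disc or half-plane. We may then replace the latter by $\Pi$ and still have $N_1\geq2$. If it lies in several spans, we use only the plus $*$-path which separates the two clusters. After multiplication by $C_04^m$, the probabilities of these events are bounded by the weights of Lemma \ref{lem:chain}. For $\lambda\leq\lambda(m)$, that lemma gives (\ref{eq:W}), with $C_2$ and $c$ depending only on $m$ and $k_1$.

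\medskip\noindent{\it The bound (\ref{eq:W}) at lower scales implies that a block is good.}
Let $k\geq k_1$, and assume (\ref{eq:W}) for all outer scales less than $k$. Take a minimal set of short discs giving $N_1\geq2$, with or without $\Pi$. If none of them meets $A_4$, then $N_4\geq2$ without discs.

Otherwise one of them, of center $y$ and radius $s$, meets $A_4$. By minimality, its cluster crosses $A_1$ and contains no crossing once this disc is removed. The first and last parts of a crossing through the disc are then not connected in $A_1$. So if $s\leq r/100$, the event $W(y;\lceil\log_24s\rceil,k-1)$ occurs with the other discs, where $y$ is rounded to a site. A short disc with $s>r/100$ meets $A_4$ with probability at most $C_m\lambda$. By the Mecke formula, the probability of this second case is at most
\begin{equation}\label{eq:pivotal}
C_m\lambda+C_mC_2\lambda\int_1^r r^2\Big(\frac sr\Big)^{2+c}\log\Big(\frac{2r}s\Big)\frac{ds}{s^3}\leq C'_m(1+C_2)\lambda .
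\end{equation}
The logarithm comes from integrating the last factor of (\ref{eq:W}) over $y$. For $\lambda$ small, independently of $k$, the block is good. The lemma follows by induction on $k$.
\end{proof}

Apply the same argument to a minimal set of short discs that produces one closed crossing of $A_1$. Either $A_4$ has a closed crossing without discs, or we are in the case bounded by (\ref{eq:pivotal}). A long ring meets $A_1$ with probability at most $C_m\lambda$. Hence, for all large $k$,
$$\P^\lambda(N_1\geq1)\leq\P^0(N_4\geq1)+C\lambda\leq1-c+C\lambda .$$
If an infinite closed cluster had positive probability, it would exist almost surely by ergodicity, and the left side would tend to $1$ as $k\to\infty$. So the contexts are finite for small $\lambda>0$.

Together with Theorem \ref{theo:one}, this shows that the invisible noise levels are exactly those with stably finite contexts. By monotonicity they form an interval whose upper end is $\eps_*$. This interval contains $0$, which is trivially invisible. To see that it is open on the right, consider the rings of radius in $[1,2]$. In a family of intensity $\lambda\nu/2$, each pixel contains the rightmost point of one of their circles with a fixed positive probability, independently for different pixels. So finiteness at $(\eps,\lambda)$ implies finiteness at $(\eps',\lambda/2)$ for some $\eps'>\eps$. Finally $\eps_*<1$, since the marked sites percolate when $\eps$ is close to $1$. This concludes the proof.

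\section{Proof of Theorem \ref{theo:three}}\label{section:three}

The context of $I_n$ is contained in $O_n$ exactly when $O_n\setminus I_n$ has no closed crossing. Minus paths are closed, so the upper limit of the probability is at most $q(I,O,D)$. By (\ref{eq:mix}), invisibility also holds under $\P^0_{D_n}$ on compact subsets of $D$. Thus, up to an event of vanishing probability, a closed crossing produces a minus crossing of any slightly thinner annulus. The continuity of $q$ gives the first statement.

For the second statement, the lower bound follows from (F3), again because minus paths are closed. For the upper bound, fix $\eta>0$. By invisibility and (F3), if $M$ is large and then $r$ is large, $A(0;r,Mr/2)$ has a closed crossing with probability at most $M^{-5/96+\eta}$. A context of diameter larger than $n$ requires such a crossing for $r=M^j$, for $\log_Mn-O(1)$ values of $j$. By (\ref{eq:mix}), its probability is at most
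$$C_M\,\big(CM^{-5/96+\eta}\big)^{\log_Mn}.$$
Letting $n\to\infty$, then $M\to\infty$, and then $\eta\to0$ gives the exponent.

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Benoist, S., Hongler, C. (2019). The scaling limit of critical Ising interfaces is CLE$_3$. {\it Ann. Probab.} 47.
\item van den Berg, J., Nolin, P. (2021). Near-critical percolation with heavy-tailed impurities, forest fires and frozen percolation. {\it Probab. Theory Related Fields} 181.
\item Bl\"ote, H.W.J., Knops, Y.M.M., Nienhuis, B. (1992). Geometrical aspects of critical Ising configurations in two dimensions. {\it Phys. Rev. Lett.} 68.
\item Cai, G., Gao, Y. (2026). Uniqueness of generalized conformal restriction measures and Malliavin--Kontsevich--Suhov measures for $c\in(0,1]$. {\it Ann. Probab.} 54.
\item Cassandro, M., Galves, A., L\"ocherbach, E. (2012). Partially observed Markov random fields are variable neighborhood random fields. {\it J. Stat. Phys.} 147.
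\item Chelkak, D., Duminil-Copin, H., Hongler, C. (2016). Crossing probabilities in topological rectangles for the critical planar FK-Ising model. {\it Electron. J. Probab.} 21.
\item Coniglio, A., Klein, W. (1980). Clusters and Ising critical droplets: a renormalisation group approach. {\it J. Phys. A} 13.
\item Fortunato, S. (2002). Critical droplets and phase transitions in two dimensions. arXiv:cond-mat/0205211.
\item Gao, Y., Nolin, P., Qian, W. (2024). Percolation of discrete GFF in dimension two II. Connectivity properties of two-sided level sets. arXiv:2409.16273.
\item Izyurov, K. (2015). Smirnov's observable for free boundary conditions, interfaces and crossing probabilities. {\it Comm. Math. Phys.} 337.
\item K\"ohler-Schindler, L., Lehmkuehler, M. (2025). The fuzzy Potts model in the plane: scaling limits and arm exponents. arXiv:2209.12529.
\item K\"ohler-Schindler, L., Tassion, V. (2023). Crossing probabilities for planar percolation. {\it Duke Math. J.} 172.
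\item Lawler, G., Schramm, O., Werner, W. (2003). Conformal restriction: the chordal case. {\it J. Amer. Math. Soc.} 16.
\item Liu, H., Sun, X., Yu, P., Zhuang, Z. (2024). The bulk one-arm exponent for the CLE$_{\kappa'}$ percolations. Preprint.
\item L\"ocherbach, E., Orlandi, E. (2011). Neighborhood radius estimation for variable-neighborhood random fields. {\it Stochastic Process. Appl.} 121.
\item Mierczy\'nski, J., Pol\'a\v cik, P. (1989). Group actions on strongly monotone dynamical systems. {\it Math. Ann.} 283.
\item Peltola, E., Wu, H. (2023). Crossing probabilities of multiple Ising interfaces. {\it Ann. Appl. Probab.} 33.
\item Schramm, O., Sheffield, S., Wilson, D.B. (2009). Conformal radii for conformal loop ensembles. {\it Comm. Math. Phys.} 288.
\item Stella, A.L., Vanderzande, C. (1989). Scaling and fractal dimension of Ising clusters at the $d=2$ critical point. {\it Phys. Rev. Lett.} 62.
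\item Wu, H. (2018). Alternating arm exponents for the critical planar Ising model. {\it Ann. Probab.} 46.
\end{list}

\end{document}
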